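# Quasilinear parabolic equations in critical spaces without maximal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köhne, Prüss and Wilke proved that $u'+A(u)u=F(u)$ is locally well posed in the trace space of a weighted $L_p$-class, provided $A(u_0)$ has maximal $L_p$-regularity. We show that it suffices that $-A(u_0)$ generates an analytic semigroup, even when $F$ has critical growth. The solution still belongs to the maximal regularity class, is unique there, and depends Lipschitz continuously on the data in the trace norm. In the maximal regularity norm the dependence is log-Lipschitz, and this is optimal. The result holds in general interpolation spaces. It extends to fully nonlinear equations satisfying tame estimates, where $A$ need not be defined on the phase space.

## 1. Introduction

### 1.1 Notation

Let $X_1\hookrightarrow X_0$ be densely embedded real or complex Banach spaces with $\|\cdot\|_0\le\|\cdot\|_1$. Let $K(s,w)=\inf_{y\in X_1}(\|w-y\|_0+s\|y\|_1)$. For $0<\eta<1$ put
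$$X_\eta=(X_0,X_1)_{\eta,1},\qquad \|w\|_\eta=\int_0^\infty s^{-\eta}K(s,w)\,\frac{ds}s .$$
This is the smallest interpolation space of order $\eta$, so Lipschitz hypotheses stated in this norm are the weakest ones. Let $\mathcal H$ be the set of $A\in\mathcal L(X_1,X_0)$ such that $-A$, with domain $X_1$, generates an analytic $C_0$-semigroup on $X_0$.

A *phase space of order* $\theta\in(0,1)$ is a Banach space $Y$ in which $X_1$ is dense and which satisfies
$$(X_0,X_1)_{\theta,1}\hookrightarrow Y\hookrightarrow (X_0,X_1)_{\theta,\infty}.$$
Examples are $(X_0,X_1)_{\theta,p}$ for $1\le p<\infty$, and the complex and continuous interpolation spaces. For open $V\subset Y$ we consider
$$u'+A(u)u=F(u),\qquad u(0)=x. \tag{1}$$
A *classical solution* on $[0,T]$ is a solution in $C([0,T];V)\cap C((0,T];X_1)\cap C^1((0,T];X_0)$. We write
$$\|u\|_{E_{\theta,p}}=\big\|\,t^{1-\theta}(\|u(t)\|_1+\|u'(t)\|_0)\big\|_{L_p((0,T),\,dt/t)} .$$
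For $\theta=\mu-1/p$, this is the norm of the class $H^1_{p,\mu}(0,T;X_0)\cap L_{p,\mu}(0,T;X_1)$ of [KPW].

### 1.2 The best previous results

**With maximal regularity.** Let $Y=(X_0,X_1)_{\theta,p}$ with $1<p<\infty$ and $\theta\le 1-1/p$. Köhne, Prüss and Wilke [KPW, Theorem 2.1] assume that $(A,F):V\to\mathcal L(X_1,X_0)\times X_0$ is locally Lipschitz and that $A(u_0)$ has maximal $L_p$-regularity. They obtain existence, uniqueness and Lipschitz dependence in $E_{\theta,p}$ for $x$ near $u_0$.

LeCrone, Prüss and Wilke [LPW] admitted singular subcritical $F$. Prüss and Wilke [PW] reached the critical case; see also [PSW]. Their conditions have the form
$$\|F(u)-F(v)\|_0\le C\sum_{j=1}^m(1+\|u\|_{\varphi_j}+\|v\|_{\varphi_j})^{\rho_j}\|u-v\|_{\beta_j},\qquad \rho_j(\varphi_j-\theta)+\beta_j\le1. \tag{2}$$
Here $\rho_j\ge0$, $\theta<\varphi_j<1$ and $\theta\le\beta_j<1$, and $\|\cdot\|_{\beta_j}$ is read as $\|\cdot\|_Y$ if $\beta_j=\theta$. Hytönen, van Neerven, Veraar and Weis [HNVW, §18.2] removed the UMD and mixed-derivative assumptions of [PW]. LeCrone and Simonett [LS] proved the analogue in continuous interpolation spaces.

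All these theorems assume a form of maximal regularity. Maximal $L_p$-regularity is strictly stronger than membership in $\mathcal H$, even on $L_q$ with $1<q<\infty$, $q\ne2$ [KL].

**Without maximal regularity.** Amann's theorem [Am1, Theorem 12.1] needs only $A(u)\in\mathcal H$. Matioc and Walker [MW] extended it to singular $F$, and Matioc, Roberti and Walker [MRW, Theorem 1.2] to critical $F$. These results require $A$ to be Lipschitz on a space of order *strictly smaller* than $\theta$, and $F$ to take values in a space of *strictly positive* order. For semilinear equations the second restriction is removed in [MRW]. Lunardi's fully nonlinear theory in weighted Hölder spaces [Lu, §8.1] requires data in $X_1$.

Thus the known quasilinear theorems assume either maximal regularity or a gap between the phase space and the space on which $A$ is Lipschitz. We show that neither is needed.

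### 1.3 New results

Fix $\beta\in(\theta,1)$ and put $\nu=\frac{1-\beta}{1-\theta}$. For $u,v\in X_1$ write
$$h=u-v,\qquad N=N(u,v)=1+\|u\|_1+\|v\|_1,\qquad \Delta(u,v)=N\|h\|_Y+N^\nu\|h\|_\beta .$$

**Theorem A.** *Let $Y$ be a phase space of order $\theta$ that is an interpolation space for $(X_0,X_1)$. Let $V\subset Y$ be open and $u_0\in V$. Assume $A(u_0)\in\mathcal H$ and*
$$\begin{aligned}\|A(u)-A(v)\|_{\mathcal L(X_1,X_0)}&\le L\|u-v\|_Y&&(u,v\in V),\\ \|F(u)-F(v)\|_0&\le L\,\Delta(u,v)&&(u,v\in V\cap X_1).\end{aligned} \tag{3}$$
*Then there are an open neighbourhood $U$ of $u_0$ and $T,C>0$ such that the following hold for $x,y\in U$, with $d=\|x-y\|_Y$.*

*(i) Problem (1) has a classical solution $u(\cdot;x)$ on $[0,T]$. It is the only classical solution on any interval $[0,T']$ with $T'\le T$.*

*(ii) For $0<t\le T$,*
$$\|u(t;x)-u(t;y)\|_Y+t^{\beta-\theta}\|u(t;x)-u(t;y)\|_\beta\le Cd .$$

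*(iii) If $Y\hookrightarrow(X_0,X_1)_{\theta,p}$ with $1\le p\le\infty$, then $u(\cdot;x)\in E_{\theta,p}$ and, for $x\neq y$,*
$$\|u(\cdot;x)-u(\cdot;y)\|_{E_{\theta,p}}\le C_p\,d\log(2+1/d).$$

*(iv) Uniqueness also holds in*
$$C([0,T'];V)\cap W^1_{1,\rm loc}((0,T'];X_0)\cap L_{1/(1-\theta),\rm loc}((0,T'];X_1).$$

On bounded $V$, condition (2) implies the estimate for $F$ in (3); see §4. If $\theta\le1-1/p$, the class in (iv) contains $E_{\theta,p}\cap C([0,T];V)$. So **the maximal regularity hypothesis can be replaced by $A(u_0)\in\mathcal H$ in the existence and uniqueness theorem of [KPW] and in its critical extensions**. Theorem A also allows $p=1$, all weights $1/p<\mu<1+1/p$, and complex interpolation spaces.

The only loss is the logarithm in (iii). It disappears under maximal regularity (§4), but not in general.

**Proposition (sharpness).** *There are a couple $(X_0,X_1)$, a constant $A\in\mathcal H$ and a globally Lipschitz $F:X_0\to X_0$ for which the modulus $d\log(2+1/d)$ in (iii) is attained, up to a constant, as $d\to0$. This holds for all $\theta$, $p$ and $T$.*

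Theorem A follows from a result in which $A$ is defined only on $V\cap X_1$ and $Y$ need not be an interpolation space. Fix $\gamma\in(0,\theta)$, put $Z=(X_0,X_1)_{\gamma,\infty}$, and consider
$$u'+G(u)=H(u),\qquad u(0)=x, \tag{4}$$
with $G:V\cap X_1\to X_0$ and $H:V\cap X_1\to Z$. We assume there is a map $A:V\cap X_1\to\mathcal L(X_1,X_0)$ such that, with
$$D(u,v)=G(u)-G(v)-A(v)(u-v),$$
the following tame estimates hold for $u,v\in V\cap X_1$ and $w\in X_1$:
$$\|(A(u)-A(v))w\|_0\le L\big(\|h\|_Y\|w\|_1+\|h\|_1\|w\|_Y+N\|h\|_Y\|w\|_Y\big), \tag{T1}$$
$$\|D(u,v)\|_0+N^{-\gamma/(1-\theta)}\|H(u)-H(v)\|_Z\le L\,\Delta(u,v). \tag{T2}$$

Call $\bar u\in V\cap X_1$ *$M$-parabolic* if $A(\bar u)\in\mathcal H$ and, with $S(t)=e^{-tA(\bar u)}$, the following operators have norm at most $M$ for all sufficiently small $t>0$:

- $S(t)$ and $tS'(t)$, on $X_0$ and on $X_1$;
- $S(t)$ on $Y$;
- $tS(t)$ and $\int_0^tS(s)\,ds$, from $X_0$ to $X_1$.

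How small $t$ must be may depend on $\bar u$.

**Theorem B.** *Let $Y$ be any phase space of order $\theta$, and assume (T1) and (T2). Let $u_0\in V$ be a limit in $Y$ of $M$-parabolic points, for some fixed $M$. Then (i)–(iii) hold for (4). If $H\neq0$, the term $\|u'\|_0$ is omitted from the norm in (iii).*

Theorem B covers fully nonlinear equations. If $V$ is a ball, $H=0$, and $A=G'$ satisfies (T1), then (T2) follows from Taylor's formula. Theorem B also contains the local well-posedness part of [MRW, Theorem 1.2]; see §4.

**Method and credits.** We bound a Newton-type iteration in scale-invariant weighted Hölder norms. Every analytic semigroup has optimal regularity in such norms, a classical fact going back to Sinestrari and Acquistapace–Terreni; see [Lu, §4.3]. Following Kato [Ka], we prove contraction in a weaker norm.

The main step is Proposition 2. It gives this weak estimate, and a logarithmic one, for coefficients with no modulus of continuity at $t=0$. Its proof uses Young's integral [Yo]. The $L_p$ bounds use a time analogue of Tao's frequency envelopes [Ta]. Uniqueness uses the time-shift argument of Brezis [Br].

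## 2. Linear estimates

In §§2–3 we assume the hypotheses of Theorem B. Fix
$$\max\{\beta,\tfrac12\}<\alpha<1,\qquad \varepsilon=\tfrac12\min\{\theta-\gamma,\beta-\theta\}.$$
Let $\bar u$ be $M$-parabolic with $\|\bar u-u_0\|_Y\le1$. Put $A_0=A(\bar u)$ and $S(t)=e^{-tA_0}$.

**Convention.** Constants denoted by $C$ or implied by $\lesssim$ do not depend on $\bar u$, on $T$, or on the envelope $e$ and the radius $r$ introduced below.

Applying (T1) to $\bar u$ and one fixed point of $V\cap X_1$ gives
$$\|A_0w\|_0\le C\|w\|_1+c_{\bar u}\|w\|_Y . \tag{5}$$
We take $T\le1$ so small that the $M$-bounds hold on $(0,T]$ and $c_{\bar u}T^{1-\theta-\varepsilon}\le1$.

We freely use the interpolation inequalities between $X_0$, $Z$, $Y$, $X_\beta$ and $X_1$. In particular,
$$\|w\|_Y\lesssim\|w\|_0^{1-\theta}\|w\|_1^\theta,\qquad t^{\beta-\theta}\|w\|_\beta\lesssim\|w\|_Y^\nu\,(t^{1-\theta}\|w\|_1)^{1-\nu}. \tag{6}$$

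### 2.1 Weighted Hölder spaces

An *envelope* is a function $e:(0,T]\to(0,\infty)$ with $e(s)\le\max\{s/t,t/s\}^\varepsilon e(t)$ for all $s,t$. Examples are $1$ and $t^\varepsilon$. Sums and positive multiples of envelopes are envelopes.

Fix an envelope $e$. For a continuous function $f$ from $(0,T]$ to a Banach space $E$, set
$$\omega(s,t)=\Big(\frac{t-s}t\Big)^\alpha,\qquad [f]_E(t)=\sup_{t/2\le s<t}\frac{\|f(t)-f(s)\|_E}{\omega(s,t)},$$
$$|f|_{\sigma,E}=\sup_{t}\frac{\|f(t)\|_E}{t^\sigma e(t)},\qquad \|f\|_{\sigma,E}=\sup_{t}\frac{\|f(t)\|_E+[f]_E(t)}{t^\sigma e(t)} .$$
If $\sigma>\varepsilon-1$, the weight $\varpi(t)=t^\sigma e(t)$ satisfies $\varpi(s)\approx\varpi(t)$ for $t/2\le s\le t$, and $\int_0^t\varpi\lesssim t\varpi(t)$. Hence the primitive $If(t)=\int_0^tf$ satisfies
$$\|If\|_{\sigma+1,E}\lesssim|f|_{\sigma,E}. \tag{7}$$

**Lemma 1.** *Let $\sigma>\varepsilon-1$, $\lambda\ge0$, and $k\in C^1((0,T];\mathcal L(E,E'))$ with $\|k(t)\|+t\|k'(t)\|\lesssim t^{\lambda-1}$. Suppose that $Q(t)=\int_0^tk$ exists as a strong improper integral and $\|Q(t)\|\lesssim t^\lambda$. Then*
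$$\|k*f\|_{\sigma+\lambda,E'}\lesssim\|f\|_{\sigma,E}.$$
*If $\lambda>0$, then also $|k*f|_{\sigma+\lambda,E'}\lesssim|f|_{\sigma,E}$.*

*Proof.* The last claim follows from $\int_0^t(t-\zeta)^{\lambda-1}\varpi(\zeta)\,d\zeta\lesssim t^\lambda\varpi(t)$.

Let $\|f\|_{\sigma,E}=1$ and $a=t/2$. Each term of
$$k*f(t)=\int_0^ak(t-\zeta)f(\zeta)\,d\zeta+\int_a^tk(t-\zeta)(f(\zeta)-f(t))\,d\zeta+Q(t-a)f(t)$$
has norm $\lesssim t^\lambda\varpi(t)$. This gives the supremum bound. It also gives the increment bound when $\tau=t-s\ge t/8$. For $\tau<t/8$, write
$$\begin{aligned}k*f(t)-k*f(s)={}&\int_0^a(k(t-\zeta)-k(s-\zeta))f(\zeta)\,d\zeta+(Q(t-a)-Q(s-a))f(s)\\
&+\int_s^tk(t-\zeta)(f(\zeta)-f(t))\,d\zeta+Q(\tau)(f(t)-f(s))\\
&+\int_a^s(k(t-\zeta)-k(s-\zeta))(f(\zeta)-f(s))\,d\zeta .\end{aligned}$$
The first line is $\lesssim(\tau/t)\,t^\lambda\varpi(t)$, and the second is $\lesssim(\tau/t)^\alpha t^\lambda\varpi(t)$. The third is
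$$\lesssim t^{\lambda-\alpha}\varpi(t)\int_0^\infty\frac{\tau\,\zeta^{\alpha}}{\zeta(\zeta+\tau)}\,d\zeta\lesssim(\tau/t)^\alpha t^\lambda\varpi(t).\qquad\square$$

The $M$-bounds give $t\|S(t)w\|_1\lesssim K(t,w)$. By interpolation they also bound $S(t)$ and $tS'(t)$ on $Z$. Since $S'(t)=S(t/2)S'(t/2)$, Lemma 1 applies to $k=S$ with
$$(E,E',\lambda)=(X_0,X_1,0),\quad(X_0,Y,1-\theta),\quad(Z,X_1,\gamma),\quad(Z,Y,1+\gamma-\theta).$$
Since $S''(t)=S'(t/2)^2$, it also applies to $k=S'$ with $(X_0,X_0,0)$.

Define
$$\|z\|_{\mathbb E}=\|z\|_{\theta-1,X_1}+\|z\|_{0,Y},\qquad\|(g,f)\|_{\mathbb F}=\|g\|_{\theta-1,X_0}+\|f\|_{\theta-1-\gamma,Z}.$$
Define $|z|_{\mathbb E}$ and $|(g,f)|_{\mathbb F}$ in the same way with single bars. The *weak norm* is
$$|z|_*=|z|_{0,Y}+|z|_{\theta-\beta,X_\beta}.$$
By Lemma 1 and (6),
$$\|S*(g+f)\|_{\mathbb E}\lesssim\|(g,f)\|_{\mathbb F},\qquad|S*f|_{\mathbb E}\lesssim|(0,f)|_{\mathbb F},\qquad |z|_*\lesssim|z|_{\mathbb E}. \tag{8}$$

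### 2.2 Scale-invariant perturbations

Put $\|w\|_{(t)}=\|w\|_1+t^{\theta-1}\|w\|_Y$. Call $B:(0,T]\to\mathcal L(X_1,X_0)$ *$\delta$-small* if, for $t/2\le s<t\le T$,
$$\|B(t)w\|_0\le\delta\|w\|_{(t)},\qquad\|(B(t)-B(s))w\|_0\le\delta\,\omega(s,t)\|w\|_{(t)} .$$
In that case
$$\|Bz\|_{\theta-1,X_0}\lesssim\delta\|z\|_{\mathbb E},\qquad|Bz|_{\theta-1,X_0}\lesssim\delta|z|_{\mathbb E}. \tag{9}$$
We study the equation
$$z=S*(g+f-Bz). \tag{10}$$

**Proposition 2.** *There is $\delta_0>0$, independent of $\bar u$, $T$ and $e$, such that the following hold whenever $B$ is $\delta_0$-small.*

*(a) If $\|(g,f)\|_{\mathbb F}<\infty$, then (10) has a unique solution with $\|z\|_{\mathbb E}<\infty$, and $\|z\|_{\mathbb E}\lesssim\|(g,f)\|_{\mathbb F}$.*

*(b) If $z$ solves (10) and $|z|_{\mathbb E}+|(g,f)|_{\mathbb F}<\infty$, then $|z|_*\lesssim|(g,f)|_{\mathbb F}$.*

*(c) In (a), if $|(g,f)|_{\mathbb F}\le a$ and $\|(g,f)\|_{\mathbb F}\le b$ with $a,b>0$, then $|z|_{\mathbb E}\lesssim a\log(2+b/a)$.*

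*Proof.* Part (a) follows from (8), (9) and a Neumann series.

For (b) and (c), note that $z-S*f$ solves (10) with data $(g-B(S*f),0)$. By (8) and (9) we may therefore assume $f=0$.

(b) We estimate the primitive of $z$. Put
$$\mathcal N(z)=\|Iz\|_{\theta,X_1}+\|z\|_{\theta,X_0},\qquad\phi=g-Bz .$$
Since $z=S*\phi$, Fubini's theorem and integration by parts give $Iz=S*I\phi$ and $z=I\phi+S'*I\phi$. By Lemma 1, (7) and (9),
$$\mathcal N(z)\lesssim\|I\phi\|_{\theta,X_0}<\infty . \tag{11}$$

For $s\le t/2$, split $z(t)$ into its mean over $[t-s,t]$ and the remainder. This gives
$$K(s,z(t))\le(s/t)^\alpha t^\theta e(t)\,\mathcal N(z).$$
For $s>t/2$ we have $K(s,z(t))\le\|z(t)\|_0\le t^\theta e(t)\mathcal N(z)$. Integrating in $s$ yields $\|z(t)\|_\eta\lesssim t^{\theta-\eta}e(t)\mathcal N(z)$ for $\eta\in\{\theta,\beta\}$, because $\beta<\alpha$. Hence
$$|z|_*\lesssim\mathcal N(z). \tag{12}$$

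Next we use Young's estimate. If $W$ is $C^1$ on $[s,t]$, and $B$ and $W$ have $\alpha$-Hölder constants $b_1$ and $b_2$ there, then
$$\Big\|\int_s^t(B(\zeta)-B(s))W'(\zeta)\,d\zeta\Big\|\lesssim b_1b_2(t-s)^{2\alpha}.$$
Indeed, the Riemann–Stieltjes sums over the $j$-th and $(j+1)$-st dyadic partitions differ by at most $2^{j(1-2\alpha)}b_1b_2(t-s)^{2\alpha}$, and $2\alpha>1$.

Apply this for $t/2\le s<t$ with $W=Iz$, giving $X_1$ the norm $\|\cdot\|_{(t)}$. Then $b_1\lesssim\delta_0t^{-\alpha}$ and $b_2\lesssim t^{\theta-\alpha}e(t)\mathcal N(z)$, where (12) controls the $Y$-part of the norm. Adding the term $B(s)(W(t)-W(s))$, we get
$$\Big\|\int_s^tBz\Big\|_0\lesssim\delta_0\,\omega(s,t)\,t^\theta e(t)\,\mathcal N(z).$$
Since $\theta>\varepsilon$, this can be summed over the intervals $[2^{-j-1}t,2^{-j}t]$. Thus $\|I(Bz)\|_{\theta,X_0}\lesssim\delta_0\mathcal N(z)$. For small $\delta_0$ this term is absorbed in (11), and
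$$|z|_*\lesssim\mathcal N(z)\lesssim\|Ig\|_{\theta,X_0}\lesssim|g|_{\theta-1,X_0}. \tag{13}$$

(c) Normalize $a=1$, and write $z=Rg$ for the linear solution operator of (a). By (b), only $|z|_{\theta-1,X_1}$ needs to be estimated. For $0<\tau\le\frac12$, compare $z(t)$ with its mean over $[(1-\tau)t,t]$. By (a) and (13),
$$|Rg|_{\theta-1,X_1}\le\tau^\alpha\|Rg\|_{\mathbb E}+\tau^{\alpha-1}\mathcal N(Rg)\lesssim\tau^\alpha\|g\|_{\theta-1,X_0}+\tau^{\alpha-1}\|Ig\|_{\theta,X_0}. \tag{14}$$
This holds for every $g$ with $\|g\|_{\theta-1,X_0}<\infty$.

Define
$$g_\tau(t)=\frac1\tau\int_{1-\tau}^1\kappa\,g(\kappa t)\,d\kappa=\frac1{\tau t^2}\int_{(1-\tau)t}^ts\,g(s)\,ds .$$
The first formula gives $\|g_\tau\|_{\theta-1,X_0}\lesssim b$. The second gives $\|g_\tau(t)\|_0+\tau t\|g_\tau'(t)\|_0\lesssim t^{\theta-1}e(t)$. Moreover,
$$I(g-g_\tau)(t)=\frac1\tau\int_{1-\tau}^1(Ig(t)-Ig(\kappa t))\,d\kappa$$
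has norm $\lesssim\tau t^\theta e(t)$, and its derivative has norm $\lesssim t^{\theta-1}e(t)$. Interpolating between the supremum and derivative bounds gives
$$\|g_\tau\|_{\theta-1,X_0}\lesssim\tau^{-\alpha},\qquad\|I(g-g_\tau)\|_{\theta,X_0}\lesssim\tau^{1-\alpha}.$$

With $\tau_j=2^{-j}$, decompose
$$g=g_{\tau_1}+\sum_{j=1}^{J-1}(g_{\tau_{j+1}}-g_{\tau_j})+(g-g_{\tau_J}).$$
Apply (14) to these pieces with $\tau=\tau_1$, $\tau_j$ and $\tau_J$, respectively. We obtain $|Rg|_{\theta-1,X_1}\lesssim J+2^{-J\alpha}b$. Now take $J=\lceil\alpha^{-1}\log_2(2+b)\rceil$. $\square$

### 2.3 The free evolution

For $u\in C((0,T];X_1)$ and $x\in Y$, put
$$m_u(t)=t^{1-\theta}\big(\|u(t)\|_1+[u]_{X_1}(t)\big)+[u]_Y(t),$$
$$e_x(t)=t^\varepsilon\|x\|_Y+\sup_{s>0}\,\min\{s/t,t/s\}^\varepsilon s^{-\theta}K(s,x).$$
For $x\ne0$, the function $e_x$ is an envelope. It is subadditive in $x$ and satisfies $e_x\lesssim\|x\|_Y$. For $x\in X_1$ we have $e_x(t)\lesssim t^\varepsilon\|x\|_1$. By density, $e_x(t)\to0$ as $t\to0$ for every $x\in Y$.

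Since $s^{-\theta}K(s,x)\lesssim\int_s^{2s}\zeta^{-\theta}K(\zeta,x)\,d\zeta/\zeta$, the supremum defining $e_x$ is dominated by a multiplicative convolution with an integrable kernel. Hence
$$\|e_x\|_{L_p((0,T),dt/t)}\le C_p\|x\|_Y\qquad\text{if }Y\hookrightarrow(X_0,X_1)_{\theta,p}. \tag{15}$$

**Lemma 3.** *The function $\xi(t)=S(t)x$ satisfies $m_\xi(t)+t^{\beta-\theta}\|\xi(t)\|_\beta\lesssim e_x(t)$. Moreover, $\xi(t)\to x$ in $Y$ as $t\to0$.*

*Proof.* The $M$-bounds give
$$t\|\xi(t)\|_1+t^2\|\xi'(t)\|_1\lesssim K(t,x)\le t^\theta e_x(t).$$
By (5) and the choice of $T$, we have $\|\xi'(t)\|_0\lesssim t^{\theta-1}e_x(t)$. Then (6) gives $t\|\xi'(t)\|_Y\lesssim e_x(t)$. These bounds control $m_\xi$.

For the $X_\beta$-norm, integrate the bounds
$$K(s,\xi(t))\lesssim st^{\theta-1}e_x(t)\quad(s\le t),\qquad K(s,\xi(t))\lesssim K(s,x)\le s^\theta(s/t)^\varepsilon e_x(t)\quad(s\ge t),$$
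using $\varepsilon<\beta-\theta$. Convergence in $Y$ holds for $x\in X_1$ and extends by density. $\square$

## 3. Proof of Theorem B

Put $P(u)=A_0u-G(u)$ and $B_u=A(u)-A_0$. Equation (4) becomes $u'+A_0u=P(u)+H(u)$, and
$$P(u)-P(v)=-B_v(u-v)-D(u,v). \tag{16}$$

We choose the parameters in the following order.

1. Take $r\in(0,1]$ small in terms of the implied constants, and such that $V$ contains the closed ball of radius $2r$ about $u_0$.
2. Take $\rho>0$ to be a sufficiently small multiple of $r$.
3. Take an $M$-parabolic $\bar u$ with $\|\bar u-u_0\|_Y<\rho$, and set $U=\{x:\|x-\bar u\|_Y<\rho\}$.
4. Decrease $T$ so that, for $0<t\le T$ and $x\in U$,

$$t^\varepsilon\le r,\qquad t^{1-\theta}\big(1+\|\bar u\|_1+\|P(\bar u)\|_0+\|H(\bar u)\|_Z\big)\le rt^\varepsilon, \tag{17}$$
$$\|S(t)x-\bar u\|_Y+m_{Sx}(t)\le r/4 . \tag{18}$$

Condition (18) can be met because, by Lemma 3, its left side is at most $C\rho+Ce_{\bar u}(t)+\|S(t)\bar u-\bar u\|_Y$.

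Call $u\in C((0,T];X_1)$ *admissible* if $\|u(t)-\bar u\|_Y+m_u(t)\le r$ for all $t$.

**Lemma 4.** *(a) If $u,v\in V\cap X_1$ and $n:=t^{1-\theta}N(u,v)\le3r$, then*
$$t^{1-\theta}\big(\|D(u,v)\|_0+t^\gamma\|H(u)-H(v)\|_Z\big)\lesssim n\|h\|_Y+n^\nu t^{\beta-\theta}\|h\|_\beta .$$
*(b) If $u$ is admissible, then $B_u$ is $Cr$-small, and for every envelope $e$,*
$$\|(P(u),H(u))\|_{\mathbb F}\lesssim r^\nu\sup_t\frac{m_u(t)+t^\varepsilon}{e(t)} .$$

*Proof.* Part (a) follows from (T2), because $t^{1-\theta}N^\nu=n^\nu t^{\beta-\theta}$ and $t^\gamma N^{\gamma/(1-\theta)}=n^{\gamma/(1-\theta)}\lesssim1$.

For (b), consider first the pair $(u(t),\bar u)$. By (17), $n\le m_u(t)+t^\varepsilon\le2r$. Also $\|h\|_Y\le r$ and $t^{1-\theta}\|h\|_1\le n$. So (T1) gives
$$\|B_u(t)w\|_0\lesssim r\|w\|_1+N(u(t),\bar u)\|w\|_Y\lesssim r\|w\|_{(t)}. \tag{19}$$
By (6), $t^{\beta-\theta}\|h\|_\beta\lesssim r^\nu n^{1-\nu}$. Since $B_{\bar u}=0$, part (a), (16) and (17) yield
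$$t^{1-\theta}\big(\|P(u(t))\|_0+t^\gamma\|H(u(t))\|_Z\big)\lesssim r^\nu(m_u(t)+t^\varepsilon).$$

Now consider the pair $(u(s),u(t))$ with $t/2\le s<t$. Here $n\le3r$ and
$$\|h\|_Y+t^{\beta-\theta}\|h\|_\beta+t^{1-\theta}\|h\|_1\lesssim m_u(t)\,\omega(s,t).$$
So (T1) gives $\|(B_u(t)-B_u(s))w\|_0\lesssim r\,\omega(s,t)\|w\|_{(t)}$. Finally, (16), (19) and (a) give
$$t^{1-\theta}\big([P(u)]_{X_0}(t)+t^\gamma[H(u)]_Z(t)\big)\lesssim r^\nu m_u(t).\qquad\square$$

For small $r$, Proposition 2 therefore applies to $B_u$ for every admissible $u$.

### Step 1. Construction

Take $e\equiv1$ and $x\in U$. Start from $z_0=0$. Put $v_k=Sx+z_k$ and $B_k=B_{v_k}$, and define $z_{k+1}$ by
$$z_{k+1}=S*\big(P(v_k)+H(v_k)+B_kz_k-B_kz_{k+1}\big). \tag{20}$$
If $\|z_k\|_{\mathbb E}\le r/4$, then $v_k$ is admissible by (18). By Proposition 2(a), Lemma 4(b) and (9), $z_{k+1}$ exists and $\|z_{k+1}\|_{\mathbb E}\le Cr^{1+\nu}\le r/4$. So the whole sequence is defined.

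By (16), the differences $h_k=z_{k+1}-z_k$, for $k\ge1$, solve (10) with $B=B_k$ and
$$g_k=-D(v_k,v_{k-1})=P(v_k)-P(v_{k-1})+B_{k-1}h_{k-1},\qquad f_k=H(v_k)-H(v_{k-1}).$$
Proposition 2(b) and Lemma 4(a) give
$$|h_k|_*\lesssim|(g_k,f_k)|_{\mathbb F}\lesssim r^\nu|h_{k-1}|_* .$$
For small $r$ it follows that $|(g_k,f_k)|_{\mathbb F}\lesssim2^{-k}$. The second expression for $g_k$ and Lemma 4(b) give $\|(g_k,f_k)\|_{\mathbb F}\lesssim1$. By Proposition 2(c), $|h_k|_{\mathbb E}\lesssim k2^{-k}$.

Thus $z_k$ converges in $|\cdot|_{\mathbb E}$ to some $z$, and $\|z\|_{\mathbb E}\le r/4$ by pointwise convergence. The function $u=Sx+z$ satisfies
$$\|u(t)-\bar u\|_Y+m_u(t)\le r/2. \tag{21}$$
By (16), (9) and Lemma 4(a), we may pass to the limit in (20) and obtain
$$z=S*(P(u)+H(u)).$$
The function $P(u)+H(u)$ is continuous and integrable on $(0,T]$ with values in $X_0$, and $u\in C((0,T];X_1)$. Hence $u\in C^1((0,T];X_0)$ and $u$ satisfies the differential equation. We set $u(\cdot;x)=u$.

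### Step 2. The envelope bound

Use the envelope $e=e_x+t^\varepsilon+\eta$, where $\eta>0$ is a constant. The norm $\|z\|_{\mathbb E}$ is finite because $e\ge\eta$. By (8) and Lemmas 3 and 4,
$$\|z\|_{\mathbb E}\le Cr^\nu(1+\|z\|_{\mathbb E}).$$
So $\|z\|_{\mathbb E}\le1$ for small $r$. Letting $\eta\to0$ gives
$$\|z(t)\|_Y+m_z(t)+m_u(t)\lesssim e_x(t)+t^\varepsilon . \tag{22}$$
In particular $u(t)\to x$ in $Y$ as $t\to0$, so $u$ is a classical solution.

### Step 3. Comparison

Let $v=u(\cdot;y)$ with $y\in U$. Let $u$ be *any* classical solution on $[0,T']$, $T'\le T$, with
$$u(0)=x\in U,\qquad t^{1-\theta}\|u(t)\|_1\le r .$$
We work on $(0,T']$ and write $u-v=\xi+z$ with $\xi=S(\cdot)(x-y)$. By (16) and variation of constants, $z$ solves (10) with $B=B_v$ and
$$g=-B_v\xi-D(u,v)=P(u)-P(v)+B_vz,\qquad f=H(u)-H(v). \tag{23}$$
Put $n(t)=t^\varepsilon+t^{1-\theta}(\|u(t)\|_1+\|v(t)\|_1)$, so that $n(t)\le3r$. By (19) and Lemmas 3 and 4(a),
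$$t^{1-\theta}\big(\|g(t)\|_0+t^\gamma\|f(t)\|_Z\big)\lesssim e_{x-y}(t)+n(t)d+r^\nu\big(\|z(t)\|_Y+t^{\beta-\theta}\|z(t)\|_\beta\big). \tag{24}$$

For $e\equiv1$ the norm $|z|_{\mathbb E}$ is finite, so Proposition 2(b) gives $|z|_*\lesssim d+r^\nu|z|_*$. Absorbing the last term and using Lemma 3, we get
$$|u-v|_*\lesssim d. \tag{25}$$
By (21) this applies to $u=u(\cdot;x)$, which proves (ii).

### Step 4. Uniqueness

Let $\tilde u$ be any classical solution on $[0,T']$ with $\tilde u(0)=x\in U$. For small $\tau>0$ we have $\tilde u(\tau)\in U$.

The function $t\mapsto t^{1-\theta}\|\tilde u(\tau+t)\|_1$ is continuous and vanishes at $t=0$. As long as it stays at most $r$, estimate (25) with $d=0$ gives
$$\tilde u(\tau+t)=u(t;\tilde u(\tau)).$$
By (21) the function is then at most $r/2$, so it never reaches $r$. The identity therefore holds on $[0,T'-\tau]$. Letting $\tau\to0$ and using (ii) proves (i).

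### Step 5. Proof of (iii)

The bound for $t^{1-\theta}\|u(t;x)\|_1$ in $L_p(dt/t)$ follows from (22) and (15).

For $x\ne y$, return to Step 3 with $u=u(\cdot;x)$ and the envelope
$$e=e_{x-y}+d\,(e_x+e_y+t^\varepsilon).$$
By (22), $n(t)d\lesssim e(t)$. Since $z=(u-Sx)-(v-Sy)$, estimate (22) also gives $\|z\|_{\mathbb E}\lesssim1/d$.

Proposition 2(b) and (24) now yield $|z|_*\lesssim1$, and then $|(g,f)|_{\mathbb F}\lesssim1$. The second expression for $g$ in (23) and Lemma 4(b) give $\|(g,f)\|_{\mathbb F}\lesssim1/d$. By Proposition 2(c) and Lemma 3,
$$|z|_{\mathbb E}\lesssim\log(2+1/d),\qquad t^{1-\theta}\|u(t)-v(t)\|_1\lesssim e(t)\log(2+1/d).$$
By (15), $\|e\|_{L_p(dt/t)}\le C_pd$. This proves the $X_1$-part of (iii).

If $H=0$, then $u'=-A_0u+P(u)$ and $(u-v)'=-A_0(u-v)+g-B_vz$. The estimates for the derivatives follow from those above, with constants that also depend on $\|A_0\|_{\mathcal L(X_1,X_0)}$. This proves Theorem B. $\square$

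## 4. Proof of Theorem A and comparison with earlier hypotheses

**Parts (i)–(iii).** Take $G(u)=A(u)u-F(u)$ and $H=0$. Then (T1) is immediate. Condition (T2) holds with $2L$ in place of $L$, because
$$D(u,v)=(A(u)-A(v))u-(F(u)-F(v)).$$

By the perturbation theorem [Am2, Theorem I.1.3.1], all $A(\bar u)$ with $\bar u$ in a neighbourhood of $u_0$ belong to $\mathcal H$. They satisfy
$$\|(\lambda+A(\bar u))w\|_0\approx|\lambda|\,\|w\|_0+\|w\|_1$$
on a common right half-plane, with common constants. This gives uniform semigroup bounds in $X_0$ and $X_1$. The bound in $Y$ follows by interpolation. Since $X_1$ is dense in $Y$, Theorem B applies. We take $r$ so small that $A(v)\in\mathcal H$ whenever $\|v-u_0\|_Y\le2r$.

**Part (iv).** Put $q=1/(1-\theta)$. Let $\tilde u$ be a solution in the stated class with $\tilde u(0)=x\in U$. For almost every small $\tau$ we have $\tilde u(\tau)\in U\cap X_1$. As in Step 4, it suffices to show for such $\tau$ that $u=\tilde u(\tau+\cdot)$ equals $v=u(\cdot;\tilde u(\tau))$.

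By (22), $m_v(t)\le C_\tau t^\varepsilon$. Hence $v\in L_q(0,T;X_1)$ and, by dyadic summation, $v\in C^\varepsilon([0,T];Y)$. So $A(v(\cdot))$ is Hölder continuous with values in $\mathcal H$.

The Sobolevskii–Tanabe theorem [Am2, §II.4.4] now provides a strongly continuous evolution operator $\mathcal U(t,s)$ with
$$\|\mathcal U(t,s)\|_{\mathcal L(X_0)}+(t-s)\|\mathcal U(t,s)\|_{\mathcal L(X_0,X_1)}\le C_\tau$$
and $\partial_s\mathcal U(t,s)w=\mathcal U(t,s)A(v(s))w$ for $w\in X_1$.

The difference $h=u-v$ solves $h'+A(v)h=g$ with $g=-D(u,v)$. We have $N=N(u,v)\in L_q$. Since $h$ is bounded in $Y$, (T2) and (6) give $\|g\|_0\le C_\tau N$. Thus $g\in L_q(X_0)$ and $h\in W^1_q(X_0)\cap L_q(X_1)$.

Let $J=[t_0,t_1]$ be an interval with $h(t_0)=0$. On $J$ we have $h(t)=\int_{t_0}^t\mathcal U(t,s)g(s)\,ds$, and so
$$\|h(t)\|_\eta\le C_\tau\int_{t_0}^t(t-s)^{-\eta}\|g(s)\|_0\,ds,\qquad\eta\in\{\theta,\beta\}.$$
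Fix $\ell\in(1,q)$ and define $1/\ell_\eta=1/\ell-(1-\eta)>0$. The Hardy–Littlewood–Sobolev inequality gives
$$\|h\|_{L_{\ell_\eta}(J;X_\eta)}\le C_\tau\|g\|_{L_\ell(J;X_0)}.$$
By (T2) and Hölder's inequality,
$$\|g\|_{L_\ell(J;X_0)}\le C_\tau\big(\|N\|_{L_q(J)}+\|N\|_{L_q(J)}^\nu\big)\|g\|_{L_\ell(J;X_0)},$$
with $C_\tau$ independent of $J$. If $\|N\|_{L_q(J)}$ is small enough, then $g=0$, and hence $h=0$, on $J$. Finitely many consecutive intervals of this kind cover $[0,T'-\tau]$. $\square$

**Condition (2) implies the estimate for $F$ in (3).** Let $V$ be bounded, choose $\beta\in(\theta,1)$ with $\beta\ge\max_j\beta_j$, and put $s=N^{-1/(1-\theta)}\le1$. By interpolation, $\|u\|_{\varphi_j}+\|v\|_{\varphi_j}\lesssim s^{\theta-\varphi_j}$. So the $j$-th term of (2) is
$$\lesssim s^{\beta_j-1}\|h\|_{\beta_j}\lesssim s^{\theta-1}\|h\|_Y+s^{\beta-1}\|h\|_\beta=\Delta(u,v).$$

**The hypotheses of [MRW, Theorem 1.2] imply those of Theorem B.** Locally, their $A$ satisfies the assumptions on $A$ in Theorem A. In our notation, their right-hand side $H$ satisfies
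$$\|H(u)-H(v)\|_Z\lesssim R^{\kappa}\|h\|_Y+R^{\kappa-1}\|h\|_\beta,\qquad R=1+\|u\|_\beta+\|v\|_\beta,$$
with $\kappa(\beta-\theta)=1+\gamma-\theta$. Since $R\lesssim N^{(\beta-\theta)/(1-\theta)}$, the right side is $\lesssim N^{\gamma/(1-\theta)}\Delta(u,v)$.

**Maximal regularity removes the logarithm.** In the setting of [KPW, PW], the difference $h=u-v$ of two solutions satisfies
$$h'+A(u_0)h=(A(u_0)-A(v))h-D(u,v).$$
By (6) and Young's inequality, the right side has norm at most $Cr\|h\|_1+C_rN\|h\|_Y$. For small $r$, weighted maximal regularity [PS] absorbs the first term. By (ii) and (iii), the second is $O(d)$ in the weighted $L_p$-norm. This recovers the Lipschitz estimate of those papers.

## 5. The logarithm is optimal

Let $\Lambda=|D|$ on $C(\mathbb T)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Then $-\Lambda$ generates the Poisson semigroup, which is analytic. Put
$$X_0=\mathbb R^2\times C(\mathbb T),\qquad X_1=\mathbb R^2\times D(\Lambda),\qquad A=0\oplus\Lambda,$$
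$$F(a,b,z)=(1,0,\phi_b(\cdot-a)),\qquad\phi_b(y)=\max\{-|b|,\min\{|b|,\sin y\}\}.$$
The map $F$ is globally Lipschitz on $X_0$. For $0\le b<1$, the solution with initial value $x_b=(0,b,0)$ is $(t,b,z_b(t))$, where
$$z_b'+\Lambda z_b=\phi_b(\cdot-t),\qquad z_b(0)=0.$$
In particular $z_0=0$.

The function $\phi_b$ has mean zero. For $k\ne0$, the $k$-th Fourier coefficient of $\Lambda z_b(t)$ is
$$\frac{|k|}{|k|-ik}\,(e^{-ikt}-e^{-|k|t})\,\hat\phi_b(k),\qquad\text{where }\ \frac{|k|}{|k|-ik}=\frac{1+i\operatorname{sgn}k}2 .$$
Thus $\Lambda z_b(t)=\psi(\cdot-t)-e^{-t\Lambda}\psi$, where $\psi=\frac12(\phi_b-\tilde\phi_b)$ and $\tilde\phi_b$ is the conjugate function.

The function $\phi_b$ is odd and Lipschitz. It is nonnegative on $[0,\pi]$ and equals $b$ on $[\pi b/2,\pi/2]$. Therefore, for $0<b<1$,
$$\psi(0)=\frac1{2\pi}\int_0^\pi\phi_b(y)\cot\frac y2\,dy\ge\frac b{2\pi}\int_{\pi b/2}^{\pi/2}\frac{dy}y=\frac b{2\pi}\log\frac1b .$$
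Also $\|e^{-t\Lambda}\psi\|_\infty\le b\sum_{k\ne0}e^{-|k|t}\le2b/t$. Hence
$$\|\Lambda z_b(t)\|_\infty\ge\frac b{2\pi}\log\frac1b-\frac{2b}t .$$
Restricting to $t\in[T/2,T]$ gives, for small $b$,
$$\|u(\cdot;x_b)-u(\cdot;0)\|_{E_{\theta,p}}\ge c\,b\log(1/b).$$
Since $\|x_b\|_Y$ is a constant multiple of $b$, the sharpness proposition follows. $\square$

## 6. Consequences and examples

The following corollary removes maximal regularity from [KPW, Theorem 3.1] and gives compactness in $X_1$. The covering argument is theirs.

**Corollary.** *Suppose the hypotheses of Theorem A or B hold near every point of $V$. If the orbit of a maximal classical solution lies in a compact subset $\mathcal K$ of $V$, then the solution is global. Moreover, $\{u(t):t\ge\tau\}$ is relatively compact in $X_1$ for every $\tau>0$.*

*Proof.* Finitely many of the neighbourhoods $U$ cover $\mathcal K$. So there is a common existence time $T$ for data in $\mathcal K$, and the solution is global. For $0<\tau\le T$, the map $x\mapsto u(\tau;x)$ is continuous from $\mathcal K$ to $X_1$, by (iii) with $p=\infty$. Its image contains $\{u(t):t\ge\tau\}$. $\square$

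**Example 1: the model problem of [KPW, §3.1].** Consider
$$\partial_tu-a(u,\nabla u):\nabla^2u=f(u,\nabla u) \tag{26}$$
on a bounded $C^2$-domain $\Omega\subset\mathbb R^n$ with Dirichlet conditions. Assume $a,f\in C^1$, with $a$ symmetric and positive definite. For $n<q<\infty$, take
$$X_0=L_q(\Omega),\qquad X_1=\{u\in W^2_q(\Omega):u|_{\partial\Omega}=0\},\qquad\theta=\frac12+\frac n{2q}.$$
Then
$$Y=(X_0,X_1)_{\theta,1}=\{u\in B^{1+n/q}_{q,1}(\Omega):u|_{\partial\Omega}=0\}\hookrightarrow C^1(\bar\Omega).$$
Hence $A$ and $F$ are locally Lipschitz on $Y$, and $A(u_0)\in\mathcal H$ by elliptic $L_q$-theory. Theorem A gives well-posedness in this scaling-critical space. The result of [KPW] requires smoothness strictly greater than $1+n/q$.

**Example 2: $A$ is not defined on the phase space.** Consider (26) as a system on $\mathbb R^n$, with $a$ and $f$ smooth. Assume that the eigenvalues of $\sum a_{ij}\zeta_i\zeta_j$ have positive real part for real $\zeta\ne0$. Let $X_0$ and $X_1$ be the little Hölder spaces of orders $1/2$ and $5/2$. Then $Y=BUC^1$ is a phase space of order $1/4$. Let $V$ be a ball in $Y$, and take
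$$\beta=\tfrac12,\qquad A(u)w=-a(u,\nabla u):\nabla^2w,\qquad G(u)=A(u)u-f(u,\nabla u),\qquad H=0.$$

The product and chain rules in $C^{1/2}$ give
$$\|(A(u)-A(v))w\|_0\lesssim\|h\|_Y\|w\|_1+\big(\|h\|_{C^{3/2}}+N^{1/3}\|h\|_Y\big)\|w\|_{C^2}.$$
The expression in parentheses also bounds the difference of the $f$-terms in $X_0$. We have
$$\|h\|_{C^{3/2}}\lesssim\|h\|_\beta\lesssim\|h\|_Y^{2/3}\|h\|_1^{1/3},\qquad\|w\|_{C^2}\lesssim\|w\|_Y^{1/3}\|w\|_1^{2/3}.$$
Young's inequality now gives (T1). Taking $w=u$ gives (T2), since $\nu=2/3$.

Let $\bar u\in V\cap BUC^\infty$; such points are dense in $V$. We use the classical theory of uniformly parabolic systems with $BUC^\infty$ coefficients [Fr, Chapter 9]. It gives $A(\bar u)\in\mathcal H$. It also bounds the time-one solution operator from $C^0$ to $C^l$ in terms of the parabolicity constant and finitely many derivatives of the coefficients.

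The derivatives of order at most $k$ of $S(t)w$ solve such a system with the same principal part. Rescale time by $t$ and space by $\sqrt t$. For small $t$, depending on $\bar u$, the lower-order coefficients and the relevant derivatives of all coefficients become at most $1$. Hence
$$\|S(t)\|_{\mathcal L(C^k,C^l)}\le Ct^{-(l-k)/2},\qquad0\le k\le l\le5,$$
with $C$ independent of $\bar u$. The equation then bounds $tS'(t)$ on $C^k$ for $k\le3$ and small $t$.

Interpolation gives all the $M$-bounds except the one for $\int_0^tS$. It also gives $\|S(s)w\|_{C^2}\lesssim s^{-3/4}\|w\|_0$ and $\|S(s)w\|_{C^3}\lesssim s^{-5/4}\|w\|_0$. Splitting $\int_0^tS(s)w\,ds$ at $s=\min\{\kappa^2,t\}$ bounds its $(C^2,C^3)$ $K$-functional at $\kappa$ by $C\kappa^{1/2}\|w\|_0$. This is the remaining bound.

Theorem B therefore gives local well-posedness in $BUC^1$, with Lipschitz dependence on the data. Results at this regularity have been obtained by direct PDE methods [KoL, CHN], and we claim no priority for the example. It shows that Theorem B reaches a scaling-critical space on which $A(u_0)$ need not even map $X_1$ to $X_0$.
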